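\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\ls{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Nuclear Decompositions of Separately Constrained $L^1$ Fields
and Their Applications\footnotetext{{\it Mathematics Subject Classification}.
Primary 46E35; Secondary 47B10, 42C40, 47G30.
{\it Key words and phrases}. Hausdorff capacity, Besov-Hausdorff space,
Bourgain-Brezis inequality, cocancelling operator, tensor product, trace class,
pseudo-differential operator.}}
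\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be an integrable field on $\R^{n_1}\times\cdots\times\R^{n_d}$ that satisfies a cocancelling differential constraint, such as being divergence free, in each variable separately. We decompose the wavelet coefficients of $F$ into blocks of Besov-Hausdorff type. From this we deduce that the Bourgain-Brezis inequalities hold in a nuclear form: every product Riesz potential of $F$ is an absolutely convergent sum of tensor products of functions from the critical Lorentz spaces. In particular, a kernel $K\in L^2(\R^2\times\R^2)$ with $\nabla_x\nabla_yK\in L^1$ defines an operator of trace class. Dually, every bounded operator on $L^2(\R^2)$ has the form $-\mathop{\rm div}B\nabla$, where $B$ has a bounded kernel. We also obtain Schatten class estimates for pseudo-differential operators and a multi-parameter trace inequality.
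\end{abstract}

\section{Introduction}

The Besov-Hausdorff spaces were introduced by Yang and Yuan \cite{yy1,yy2}, following the construction of a predual of the $Q$ spaces by Dafni and Xiao \cite{dx}. Yuan, Sawano and Yang \cite{ysy} decomposed these spaces and applied the decompositions to traces and pseudo-differential operators. Hausdorff capacity also governs Sobolev inequalities in $L^1$; see Adams \cite{ad}. Our aim is to use spaces of Hausdorff type to prove an $L^1$ inequality in whose statement they do not appear.

The Riesz potential $I_\alpha$, with symbol $|\xi|^{-\alpha}$, does not map $L^1(\R^n)$ into $L^{n/(n-\alpha)}(\R^n)$. Bourgain and Brezis \cite{bb1,bb2} discovered that the estimate is restored for divergence free fields, and Van Schaftingen \cite{vs2} identified all the constraints with this effect.

\begin{definition}\label{d1.1}
Let $V$ and $E$ be finite-dimensional real Euclidean spaces, and let $L(D)=\sum_{|\gamma|=k}L_\gamma\partial^\gamma$, with $k\ge1$ and linear maps $L_\gamma:V\to E$. Put $L(\xi)\equiv\sum L_\gamma\xi^\gamma$. The operator $L(D)$ is {\it cocancelling} if $\bigcap_{\xi\ne0}\ker L(\xi)=\{0\}$.
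\end{definition}

The divergence is cocancelling, and so is the curl when $n\ge2$. For fields with $L(D)F=0$, the optimal Lorentz and Besov estimates are due to Hernandez and Spector \cite{hs} and Stolyarov \cite{st}. Trace inequalities and atomic decompositions were studied in \cite{grv,rss,ss}.

We consider fields of several variables. Throughout, $d\in\N$, $\R^{\vec n}\equiv\R^{n_1}\times\cdots\times\R^{n_d}$ with $n_r\ge2$, and $L_r(D)$ is a cocancelling operator on $V_r$-valued fields on $\R^{n_r}$.

\begin{definition}\label{d1.2}
A field $F\in L^1(\R^{\vec n};V_1\otimes\cdots\otimes V_d)$ is {\it separately constrained} if $L_r(D_{x_r})F=0$ in the sense of distributions for every $r$, where $L_r$ acts on the $r$-th tensor factor.
\end{definition}

Mixed gradients are the basic example. Fields that are divergence free or curl free in each variable also occur in the div-curl lemmas of \cite{lppw}. Iterating the one-parameter inequalities shows that a Riesz potential of such a field lies in a mixed-norm Lebesgue space. We prove that it lies in the projective tensor product, which is much smaller.

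\begin{definition}\label{d1.3}
For $\vec q\in(1,\infty)^d$ and a function $f$ on $\R^{\vec n}$, set
$$\|f\|_{\cN_{\vec q}}\equiv\inf\Big\{\sum_m\prod_{r=1}^d\|g_{m,r}\|_{L^{q_r,1}(\R^{n_r})}:\ f=\sum_m g_{m,1}\otimes\cdots\otimes g_{m,d}\Big\}.$$
Here $L^{q,1}\subset L^q$ is the Lorentz space. Vector-valued functions are treated componentwise.
\end{definition}

The simplest case of our results is
\begin{equation}\label{1.1}
\|T_K\|_{S^1}\le C\int_{\R^2}\int_{\R^2}|\nabla_x\nabla_yK(x,y)|\,dx\,dy,
\end{equation}
where $T_K$ is the integral operator with kernel $K$ and $S^q$ is the Schatten class on $L^2$. The Gagliardo-Nirenberg inequality, applied twice, gives \eqref{1.1} with the Hilbert-Schmidt norm on the left. Iterating the Besov estimates gives $S^q$ for $q>1$. The standard criteria for the trace class (see, for example, \cite{bs,dr}) ask for positive smoothness of the kernel in the $L^2$ scale, whereas the right-hand side of \eqref{1.1} controls no such smoothness. To our knowledge, \eqref{1.1} and the decompositions below for $d\ge2$ are new. We claim no novelty for $d=1$.

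The decompositions use the following sequence spaces. Let $\cD(\R^n)$ be the set of dyadic cubes and $\cR\equiv\cD(\R^{n_1})\times\cdots\times\cD(\R^{n_d})$. A cube $Q$ has side length $\ell(Q)=2^{-j_Q}$ and lower left corner $x_Q$.

\begin{definition}\label{d1.4}
A set $S\subset\cR$ is a {\it block of depth} $i(S)=i\in\Z_+$ if $d-1$ of its coordinates are fixed and the remaining one runs over all dyadic cubes $Q\subset P$ with $j_Q=j_P+i$, for some dyadic cube $P$. For $p\in[1,\infty)$, $a\ge0$ and $\theta=\{\theta_R\}_{R\in\cR}$, set
$$\|\theta\|_{p,a}\equiv\sup_S2^{-i(S)a/p}\|\theta\|_{\ell^p(S)}.$$
\end{definition}

When $d=1$, $p>1$ and $0<a\le n$, this is the norm of $\{|Q|^{1/2}\theta_Q\}$ in $\dot b^{-s,\tau}_{p,\infty}(\R^n)$, with $s=(a-n)/p$ and $\tau=a/(np)$. By \cite[Proposition 2.1]{ysy}, that space is the dual of the Besov-Hausdorff sequence space $b\dot H^{s,\tau}_{p',1}(\R^n)$.

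In Section 2 we show that the coefficients of a separately constrained field can be summed against any $\theta$ with $\|\theta\|_{p,a}<\infty$, provided that $a<1$ (Theorem \ref{t2.1}). Section 3 turns this into a block decomposition (Theorem \ref{t3.1}) and then into our main result, the nuclear decomposition (Theorem \ref{t3.2}). The applications are in Section 4.

The difficulty is that the one-parameter decompositions are nonlinear, so they cannot be tensorized. We instead prove that a coefficient of $F$ is controlled by the values of $F$ outside a prescribed set of small Hausdorff capacity (Lemma \ref{l2.1}). This is a dual form of Van Schaftingen's slicing argument \cite{vs1,vs2}. We then choose the exceptional sets so that each point is used by few scales, in the spirit of Jones' construction of bounded solutions \cite{j}. This choice is possible because the norm in Definition \ref{d1.4} is local; global Besov norms would not do (Remark \ref{r2.2}).

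Our results stop short of one natural endpoint. Theorem \ref{t2.1} is false for $a=1$. We do not decide whether $\|\nabla_x\nabla_yf\|_{L^1}$ controls $\int|f|\,d\mu$ for every measure $\mu$ that has codimension one growth in each variable. For related multi-parameter trace problems in $L^2$, see \cite{amps}.

We use the following conventions. The notation $A\ls B$ means $A\le CB$, with $C$ depending only on the fixed exponents, operators and test functions. We write $p'$ for the conjugate exponent, $\chi_E$ for the indicator of $E$, and $\psi_Q(x)\equiv\psi((x-x_Q)/\ell(Q))$. The one-dimensional Hausdorff capacity $H^1(E)$ is the infimum of the sums of radii over all covers of $E$ by balls.

\section{Coefficient estimates}

Fix compactly supported real Lipschitz functions $\psi^r$ on $\R^{n_r}$. For $R=(Q_1,\ldots,Q_d)\in\cR$, put
$$c_R(F)\equiv\int_{\R^{\vec n}}F(x)\prod_{r=1}^d\psi^r_{Q_r}(x_r)\,dx.$$

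\begin{theorem}\label{t2.1}
Let $p\in[1,\infty)$ and $a\in[0,1)$. For every separately constrained $F$ and every nonnegative sequence $\theta$,
$$\sum_{R\in\cR}\theta_R|c_R(F)|\ls\|\theta\|_{p,a}\|F\|_{L^1}.$$
\end{theorem}

The proof rests on a lemma in one variable.

\begin{lemma}\label{l2.1}
Let $L(D)$ be cocancelling on $\R^n$. There are positive constants $\varepsilon$ and $C$, depending only on $L$, with the following property. Let $B_s$, $s\in\Z$, be compact sets such that
\begin{equation}\label{2.1}
H^1(B_s\cap P)\le\varepsilon2^{-s}\quad\text{for every cube $P$ of side $2^{-s}$}.
\end{equation}
Let $F\in L^1(\R^n;V)$ satisfy $L(D)F=0$. Let $\phi:\R^n\to V$ have compact support, $|\phi|\le1$ and $\mathop{\rm Lip}\phi\le2^j$. Then
$$\Big|\int F\cdot\phi\Big|\le C\sum_{s\ge j}2^{-(s-j)/2}\int_{U\setminus B_s}|F|,$$
where $U$ is the $C2^{-j}$-neighborhood of the support of $\phi$.
\end{lemma}

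\begin{proof}
Let $k$ be the order of $L$. By cocancellation, the ranges of the maps $L(\xi)^*$ span $V$. Hence there are finitely many unit vectors $e_i$ and linear maps $K_i:V\to E$ such that
\begin{equation}\label{2.2}
\sum_iL(e_i)^*K_i=\mathrm{id}_V.
\end{equation}
Let $\delta=2^{-N}$, with $N\in\N$ to be chosen, and let $\varepsilon=\delta^k$. We claim that
\begin{equation}\label{2.3}
\phi=L(D)^*\Phi+v+\phi',
\end{equation}
where $\Phi\in W^{k,\infty}$, all three terms are supported within distance $C_02^{-j}$ of the support of $\phi$, and
$$|v|\le C_0,\qquad v=0\text{ on }B_j,\qquad|\phi'|\le C_0\delta,\qquad\mathop{\rm Lip}\phi'\le C_02^j.$$
The constant $C_0$ does not depend on $N$.

By scaling, take $j=0$. After a smooth partition of unity with bounded overlap and a translation, we may suppose that $\phi$ is supported in $[-1,1]^n$. Let $\phi_\delta$ be a mollification of $\phi$ at scale $\delta$. It is supported in $P\equiv[-2,2]^n$, and
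$$|\phi_\delta|\ls1,\qquad|\phi-\phi_\delta|\ls\delta,\qquad|\nabla^l\phi_\delta|\ls\delta^{1-l}\quad(1\le l\le k+1).$$
By \eqref{2.1}, the compact set $U_i\equiv\{e_i\cdot y:y\in B_0\cap P\}$ has length $O(\varepsilon)$. Put
$$h_i(t)\equiv\int_{-\infty}^t\frac{(t-u)^{k-1}}{(k-1)!}\chi_{U_i}(u)\,du,\qquad
\Phi(y)\equiv(-1)^k\sum_ih_i(e_i\cdot y)K_i\phi_\delta(y).$$
Then $h_i^{(k)}=\chi_{U_i}$, and $|h_i^{(l)}(e_i\cdot y)|\ls\varepsilon$ for $l<k$ and $y\in P$. The Leibniz rule gives
$$L(D)^*\Phi=\sum_i\chi_{U_i}(e_i\cdot y)L(e_i)^*K_i\phi_\delta+w.$$
Here $w$ is a finite sum of terms $h_i^{(l)}(e_i\cdot y)\partial^\beta\phi_\delta$, with $l<k$ and $|\beta|=k-l$, multiplied by constant matrices. Thus $|w|\ls\varepsilon\delta^{1-k}=\delta$.

When $w$ is differentiated, the derivative $h_i^{(k)}$ occurs only together with a first derivative of $\phi_\delta$. All other terms are $O(\varepsilon\delta^{-k})$. Hence $\mathop{\rm Lip}w\ls1$. By \eqref{2.2}, the claim holds with
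$$v\equiv\sum_i\big(1-\chi_{U_i}(e_i\cdot y)\big)L(e_i)^*K_i\phi_\delta,\qquad\phi'\equiv\phi-\phi_\delta-w.$$

Now fix $N$ so that $C_0\delta\le2^{-N/2}$. Mollifying $\Phi$ shows that $\int F\cdot L(D)^*\Phi=0$. The function $\phi'/(C_0\delta)$ satisfies the hypotheses on $\phi$ with $j+N$ in place of $j$. After $M$ applications of \eqref{2.3}, we obtain
$$\Big|\int F\cdot\phi\Big|\le C_0\sum_{m=0}^{M-1}2^{-mN/2}\int_{U\setminus B_{j+mN}}|F|+2^{-MN/2}\|F\|_{L^1},$$
provided that $C\ge2C_0$. Letting $M\to\infty$ proves Lemma \ref{l2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.1}]
We argue by induction on $d$, for all $a\in[0,1)$ at once. We may assume that $\theta$ is finitely supported and that $\|\theta\|_{p,a}\le1$; in particular, $\theta\le1$.

Write $x=(x',y)$ with $y\in\R^{n_d}$, and $R=(\omega,Q)$ with $\omega\in\Omega\equiv\cD(\R^{n_1})\times\cdots\times\cD(\R^{n_{d-1}})$. If $d=1$, then $\Omega$ is one point, which we regard as a block of depth $0$. Let $\nu\equiv\max_rn_r$. A block of $\Omega$ of depth $i$ has at most $2^{\nu i}$ elements, and each $\omega$ lies in at most $d$ blocks of each depth. Let $Q^*$ be a fixed closed concentric dilate of $Q$, large enough to contain the set $U$ of Lemma \ref{l2.1} for the function $\psi^d_Q$.

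\smallskip
{\it Step 1: the exceptional sets.} Let $S$ be a block of $\Omega$ of depth $i$, and let $u\in\N$. Call $Q$ {\it $(S,u)$-active} if $\max_{\omega\in S}\theta(\omega,Q)>2^{-u}$. For each $\omega$ and each dyadic cube $P$, the sum of $\theta(\omega,Q)^p$ over the cubes $Q\subset P$ with $j_Q=j_P+t$ is at most $2^{at}$. Therefore
\begin{equation}\label{2.4}
\#\{Q\subset P:\ j_Q=j_P+t,\ Q\text{ is $(S,u)$-active}\}\le2^{\nu i+pu+at}.
\end{equation}

Let $T\in\N$. Define $B_s(\omega)$ to be the union of the cubes $Q^*$ for which there are $u\in\N$ and a block $S\ni\omega$ such that
$$Q\text{ is $(S,u)$-active}\qquad\text{and}\qquad j_Q\ge s+T(i(S)+u).$$
This is a finite union. If such a cube $Q^*$ meets a given cube $P$ of side $2^{-s}$, then $Q$ lies in one of boundedly many dyadic cubes of side $2^{-s}$. So \eqref{2.4} gives
$$H^1(B_s(\omega)\cap P)\ls2^{-s}\sum_{i\ge0}\sum_{u\ge1}2^{\nu i+pu}\sum_{t\ge T(i+u)}2^{-(1-a)t}.$$
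Since $a<1$, the triple sum tends to $0$ as $T\to\infty$. We fix $T$, independently of $\theta$ and $F$, so that \eqref{2.1} holds for $L_d$ and for every $\omega$.

\smallskip
{\it Step 2: removal of the last variable.} For $\omega=(Q_1,\ldots,Q_{d-1})$, put
$$F_\omega(y)\equiv\int F(x',y)\prod_{r<d}\psi^r_{Q_r}(x_r)\,dx'.$$
Expand $F_\omega$ in a basis of $V_1\otimes\cdots\otimes V_{d-1}$. Each component is an integrable field annihilated by $L_d(D)$. We apply Lemma \ref{l2.1} with the sets $B_s(\omega)$ and with $\phi$ equal to $\psi^d_Q$ times a constant vector. Summing over $\omega$ and $Q$ gives
\begin{equation}\label{2.5}
\sum_{\omega,Q}\theta(\omega,Q)|c_{(\omega,Q)}(F)|\ls\int_{\R^{n_d}}\sum_\omega\Theta_y(\omega)|F_\omega(y)|\,dy,
\end{equation}
where
$$\Theta_y(\omega)\equiv\sum_{Q:\,y\in Q^*}\theta(\omega,Q)\,\sigma_y(\omega,Q),\qquad
\sigma_y(\omega,Q)\equiv\sum_{\substack{s\ge j_Q\\y\notin B_s(\omega)}}2^{-(s-j_Q)/2}.$$

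\smallskip
{\it Step 3: the size of the new weights.} Fix $y$ and a block $S\subset\Omega$ of depth $i$. We claim that
\begin{equation}\label{2.6}
\|\Theta_y\|_{\ell^p(S)}\ls(i+1)^22^{ia/p}.
\end{equation}
For $u\in\N$, let $\mathcal Q_u$ consist of the cubes $Q$ with $y\in Q^*$ and
$$2^{-u}<\max_{\omega\in S}\theta(\omega,Q)\le2^{1-u}.$$
Every cube that contributes to $\Theta_y$ on $S$ lies in one of these families. For $Q\in\mathcal Q_u$,
\begin{equation}\label{2.7}
\|\theta(\cdot,Q)\|_{\ell^p(S)}\le\min\{2^{ia/p},2^{\nu i+1-u}\}.
\end{equation}

Suppose that $\mathcal Q_u$ is nonempty, and let $J$ be the largest value of $j_Q$ on it. A cube attaining this value is $(S,u)$-active. Hence $y\in B_s(\omega)$ for all $\omega\in S$ and all $s\le J-T(i+u)$. It follows that
$$\max_{\omega\in S}\sigma_y(\omega,Q)\ls\min\big\{1,2^{-(J-T(i+u)-j_Q)/2}\big\}.$$
Only boundedly many cubes of each generation have $y\in Q^*$, and $j_Q\le J$ on $\mathcal Q_u$. Thus
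$$\sum_{Q\in\mathcal Q_u}\max_{\omega\in S}\sigma_y(\omega,Q)\ls i+u.$$
By \eqref{2.7} and Minkowski's inequality,
$$\|\Theta_y\|_{\ell^p(S)}\ls\sum_{u\ge1}(i+u)\min\{2^{ia/p},2^{\nu i+1-u}\}\ls(i+1)^22^{ia/p},$$
which is \eqref{2.6}.

\smallskip
{\it Step 4: conclusion.} If $d=1$, then \eqref{2.6} says that $\Theta_y\ls1$, and \eqref{2.5} proves the theorem.

Let $d\ge2$ and fix $a'\in(a,1)$. By \eqref{2.6}, we have $\|\Theta_y\|_{p,a'}\ls1$ uniformly in $y$. By Fubini's theorem, applied to a countable dense family of test functions, the components of $F(\cdot,y)$ in a basis of $V_d$ are separately constrained for almost every $y$. Also $F_\omega(y)=c_\omega(F(\cdot,y))$. The induction hypothesis gives
$$\sum_\omega\Theta_y(\omega)|F_\omega(y)|\ls\int|F(x',y)|\,dx'.$$
Inserting this in \eqref{2.5} proves Theorem \ref{t2.1}.
\end{proof}

\begin{remark}\label{r2.1}
The condition $a<1$ is sharp. Let $d=1$, let $F$ be the tangent measure of a circle in $\R^2$, and let $\psi$ be one of the wavelets used in Section 3. Then $F$ is divergence free. If $\theta$ is the indicator of the set of cubes $Q$ for which the support of $\psi_Q$ meets the circle, then $\|\theta\|_{p,1}<\infty$. Were the theorem true for $a=1$, mollification and Fatou's lemma would give $\sum_Q|c_Q(F)|<\infty$. The wavelet series of the singular measure $F$ would then converge in $L^1$, which is impossible.
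\end{remark}

\begin{remark}\label{r2.2}
The bound on the size of the blocks is essential in Steps 1 and 3. Let $\omega$ run over the dyadic subsquares of $[0,1)^2$ of generations $1,\ldots,N$. Put $F_\omega\equiv\ell(\omega)\nabla\eta_\omega$, where $\eta\in C_c^\infty((0,1)^2)$ and $\int\psi\nabla\eta\ne0$. Let $\theta(\omega,Q)=1$ if $Q=\omega$, and $\theta(\omega,Q)=0$ otherwise. Every row and column of $\theta$ has $\ell^p$ norm at most $1$. However,
$$\sum_{\omega,Q}\theta(\omega,Q)|c_Q(F_\omega)|\gtrsim N,\qquad\int\|\{F_\omega(y)\}_\omega\|_{\ell^{p'}}\,dy\ls N^{1/p'}.$$
So the induction fails if only the global $\ell^{p'}$ norm is retained in the other variables.
\end{remark}

\section{Block and nuclear decompositions}

We first restate Theorem \ref{t2.1} as a decomposition.

\begin{theorem}\label{t3.1}
Let $p\in[1,\infty)$ and $a\in(0,1)$, and let $F$ be separately constrained. There are sequences $c^S$, indexed by the blocks and supported in $S$, such that
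$$c_R(F)=\sum_{S\ni R}c^S_R\quad(R\in\cR),\qquad\sum_S2^{i(S)a/p}\|c^S\|_{\ell^{p'}}\ls\|F\|_{L^1}.$$
\end{theorem}

\begin{proof}
We treat each scalar component separately. Let $\mathcal F\subset\cR$ be finite. On $\R^{\mathcal F}$, consider the norm given by the infimum of $\sum_S2^{i(S)a/p}\|c^S\|_{\ell^{p'}}$ over all decompositions $c=\sum_Sc^S$, with $c^S$ supported in $S\cap\mathcal F$. Its dual norm is $\|\cdot\|_{p,a}$. By Theorem \ref{t2.1}, the restriction of $\{c_R(F)\}$ to $\mathcal F$ has a decomposition with the required bound.

Let $\mathcal F$ increase to $\cR$, and pass to a subsequence along which every $c^S_R$ converges. Fatou's lemma preserves the bound. A given $R$ lies in finitely many blocks of depth at most $I$, and the deeper blocks contribute $O(2^{-Ia/p}\|F\|_{L^1})$ to $\sum_S|c^S_R|$, uniformly in $\mathcal F$. Hence the identity also passes to the limit.
\end{proof}

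For $\vec\alpha$ with $0<\alpha_r<n_r$, let $I_{\vec\alpha}\equiv I_{\alpha_1}\otimes\cdots\otimes I_{\alpha_d}$. If $F\in L^1$, then $I_{\vec\alpha}F$ is locally integrable. Our main result is the following.

\begin{theorem}\label{t3.2}
Let $0<\alpha_r<n_r$ and $q_r\equiv n_r/(n_r-\alpha_r)$ for $1\le r\le d$. Then every separately constrained $F$ satisfies
$$\|I_{\vec\alpha}F\|_{\cN_{\vec q}}\ls\|F\|_{L^1}.$$
\end{theorem}

To prove it, we use Daubechies wavelets \cite{dau}. On $\R^n$ there is a finite family $\Psi$ of real, compactly supported $C^1$ functions, with vanishing moments up to order $n+1$, such that $\{|Q|^{-1/2}\psi_Q\}_{\psi\in\Psi,\,Q\in\cD(\R^n)}$ is an orthonormal basis of $L^2$. This basis comes from a multiresolution analysis with a compactly supported $C^1$ scaling function.

For $0<\alpha<n$, put $u_Q\equiv|Q|^{-1}I_\alpha\psi_Q$. Taylor's formula and the vanishing moments give
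\begin{equation}\label{3.1}
|u_Q(x)|\ls w_Q(x)\equiv\ell(Q)^{\alpha-n}\big(1+|x-x_Q|/\ell(Q)\big)^{-n-1}.
\end{equation}
On $\R^{\vec n}$ we choose such a family for each factor. We write $\sum_\psi$ for the finite sum over all choices of $(\psi^1,\ldots,\psi^d)$, and we suppress the dependence of $c_R$ and $u_{Q_r}$ on this choice.

\begin{lemma}\label{l3.1}
Let $F\in L^1(\R^{\vec n})$ and let $\phi_r$ be Schwartz functions on $\R^{n_r}$. Then $\sum_{R}\prod_r|\int u_{Q_r}\phi_r|<\infty$, and
$$\int I_{\vec\alpha}F\ \phi_1\otimes\cdots\otimes\phi_d=\sum_\psi\sum_{R\in\cR}c_R(F)\prod_{r=1}^d\int u_{Q_r}\phi_r.$$
\end{lemma}

\begin{proof}
Work first in one factor, and put $\Phi\equiv I_\alpha\phi$. Then $\int u_Q\phi=|Q|^{-1}\int\psi_Q\Phi$.

For $j\le0$, \eqref{3.1} gives $\sum_{j_Q=j}|\int u_Q\phi|\ls2^{j(n-\alpha)}\|\phi\|_{L^1}$. For $j>0$, we use the vanishing moments and the bound $|\nabla^{n+1}\Phi(x)|\le C_\phi(1+|x|)^{-n-1}$; the same sum is then $O(2^{-j})$. Hence the series $\sum_\psi\sum_Q(\int u_Q\phi)\psi_Q$ converges absolutely and uniformly.

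Its sum over $-J\le j_Q<J$ is $P_J\Phi-P_{-J}\Phi$, where $P_j$ are the multiresolution projections. Since $\Phi$ is continuous and vanishes at infinity, this tends to $\Phi$ uniformly. We multiply the resulting expansions for $r=1,\ldots,d$ and integrate against $F$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.2}]
Choose $q_0$ with $1<q_0<\min_rq_r$. Consider one factor, with $\alpha-n=-n/q$, and a function
$$g=\sum_{j_Q=j}b_Qu_Q,\qquad\|b\|_{\ell^{q_0}}\le1.$$
By \eqref{3.1}, we have $\|g\|_{L^\infty}\ls2^{jn/q}$ and $\|g\|_{L^{q_0}}\ls2^{jn(1/q-1/q_0)}$. Consequently,
\begin{equation}\label{3.2}
\|g\|_{L^{q,1}}\ls\|g\|_{L^{q_0}}^{q_0/q}\|g\|_{L^\infty}^{1-q_0/q}\ls1.
\end{equation}

Apply Theorem \ref{t3.1}, with $p=q_0'$ and $a=1/2$, to each choice of wavelets. For a scalar component and a block $S$, put
$$G_S\equiv\sum_{R\in S}c^S_R\,u_{Q_1}\otimes\cdots\otimes u_{Q_d}.$$
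Only one coordinate varies in $S$, so $G_S$ is a single tensor product. That coordinate runs over cubes of one generation. Hence \eqref{3.2} bounds the product of the Lorentz norms of the factors of $G_S$ by $C\|c^S\|_{\ell^{q_0}}$. Thus $G\equiv\sum_\psi\sum_SG_S$ satisfies $\|G\|_{\cN_{\vec q}}\ls\|F\|_{L^1}$.

Finally, $\sum_S|c^S_R|\ls\|F\|_{L^1}$ for every $R$. By Lemma \ref{l3.1}, we may therefore rearrange the series for $\int G\,\phi_1\otimes\cdots\otimes\phi_d$, and its value is $\int I_{\vec\alpha}F\,\phi_1\otimes\cdots\otimes\phi_d$. So $G=I_{\vec\alpha}F$, and Theorem \ref{t3.2} is proved.
\end{proof}

\begin{remark}\label{r3.1}
For $d=1$, Theorem \ref{t3.2} is the Lorentz estimate of \cite{hs,st}. Cocancellation cannot be dropped in any factor. Indeed, suppose that $0\ne v\in\ker L_1(\xi)$ for all $\xi$, and that the other constraints have nonzero integrable solutions $F_r$. The estimate for $(gv)\otimes F_2\otimes\cdots\otimes F_d$ would imply the false inequality $\|I_{\alpha_1}g\|_{L^{q_1}}\ls\|g\|_{L^1}$.
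\end{remark}

A homogeneous operator $A(D)$ on $W$-valued functions is {\it elliptic} if $A(\xi)$ is injective for $\xi\ne0$. It is {\it cancelling} if $\bigcap_{\xi\ne0}A(\xi)W=\{0\}$; see \cite{vs2}. The operator $\nabla^k$ has both properties when $n\ge2$.

\begin{corollary}\label{c3.1}
Let $A_r(D)$ be elliptic and cancelling on $\R^{n_r}$, of order $k_r$ with $1\le k_r<n_r$. Put $q_r\equiv n_r/(n_r-k_r)$. If $f$ belongs to the mixed-norm space $L^{\vec q}(\R^{\vec n})$ and $F\equiv A_1(D)\otimes\cdots\otimes A_d(D)f\in L^1$, then
$$\|f\|_{\cN_{\vec q}}\ls\|F\|_{L^1}.$$
\end{corollary}

\begin{proof}
We omit the index $r$ where possible. As in \cite{vs2}, set
$$L(\xi)\equiv\det(A^*A)\,\mathrm{id}-A\,\mathrm{adj}(A^*A)A^*,\qquad A=A(\xi).$$
This is a homogeneous polynomial symbol whose kernel is $A(\xi)W$. So $L$ is cocancelling and $F$ is separately constrained. By Theorem \ref{t3.2},
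$$I_{\vec k}F=\sum_mg_{m,1}\otimes\cdots\otimes g_{m,d},\qquad\sum_m\prod_r\|g_{m,r}\|_{L^{q_r,1}}\ls\|F\|_{L^1},$$
where $g_{m,r}$ is $V_r$-valued.

Let $M$ be the multiplier with symbol $i^{-k}|\xi|^k(A^*A)^{-1}A^*$. The symbol is smooth away from the origin and homogeneous of degree $0$, so $M$ is bounded on $L^{q,1}$. Moreover, $MI_kA(D)$ has the identity as its symbol. Thus $f$ and $\sum_mM_1g_{m,1}\otimes\cdots\otimes M_dg_{m,d}$ agree on tensor products of Schwartz functions whose Fourier transforms vanish near the origin. Such functions are dense in $L^{q_r'}$, and the corollary follows.
\end{proof}

\section{Trace class operators, pseudo-differential operators and traces}

The operator with kernel $g\otimes h$ has trace norm $\|g\|_{L^2}\|h\|_{L^2}$. Therefore $\|T_K\|_{S^1}\ls\|K\|_{\cN_{(2,2)}}$, and Section 3 gives the following criteria.

\begin{theorem}\label{t4.1}
Let $n\ge2$.

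{\rm(i)} If $F$ is separately constrained on $\R^n\times\R^n$, then each component $K$ of $I_{(n/2,n/2)}F$ satisfies $\|T_K\|_{S^1}\ls\|F\|_{L^1}$.

{\rm(ii)} Let $n=2k$ and $K\in L^2(\R^n\times\R^n)$, and suppose that $\nabla_x^k\nabla_y^kK$ is a finite measure. Then $T_K$ is of trace class, and
$$\|T_K\|_{S^1}\ls|\nabla_x^k\nabla_y^kK|(\R^n\times\R^n).$$
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{t3.2}. For (ii), apply Corollary \ref{c3.1} to the real and imaginary parts of the mollifications of $K$. The corresponding operators converge to $T_K$ in the Hilbert-Schmidt norm, and the trace norm is lower semicontinuous under this convergence.
\end{proof}

\begin{remark}\label{r4.1}
The trace class cannot be replaced by a smaller operator ideal. Let $0\ne g\in C_c^\infty(\R^n)$, and let the translates $g(\cdot-z_m)$ have disjoint supports. For $\lambda_m\ge0$, the kernel $\sum_m\lambda_mg(x-z_m)g(y-z_m)$ has singular values $\lambda_m\|g\|_{L^2}^2$. The right-hand side in (ii) is a constant times $\sum_m\lambda_m$.
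\end{remark}

The dual form of Theorem \ref{t4.1} represents arbitrary operators by bounded kernels.

\begin{corollary}\label{c4.1}
Let $n=2k$, and let $T$ be a bounded operator on $L^2(\R^n)$. There is a tensor field $B$ on $\R^n\times\R^n$, with $\|B\|_{L^\infty}\ls\|T\|$, such that
$$\int(Tg)h=\iint B(x,y)\cdot\big(\nabla^kh(x)\otimes\nabla^kg(y)\big)\,dx\,dy\qquad(g,h\in C_c^\infty(\R^n)).$$
\end{corollary}

\begin{proof}
Let $K=\sum_mh_m\otimes g_m$ be a finite sum of products of test functions. By the duality between $S^1$ and the bounded operators, and by Theorem \ref{t4.1},
$$\Big|\sum_m\int(Tg_m)h_m\Big|\le\|T\|\,\|T_K\|_{S^1}\ls\|T\|\,\|\nabla_x^k\nabla_y^kK\|_{L^1}.$$
We thus have a bounded linear functional on a subspace of $L^1$. The Hahn-Banach theorem gives $B$.
\end{proof}

For $n=2$, this says that $T=-\mathop{\rm div}B\nabla$. By contrast, Bourgain and Brezis \cite{bb1} showed that the divergence on the two-dimensional torus has no bounded linear right inverse from $L^2$ into $L^\infty$.

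We turn to pseudo-differential operators. For a symbol $\sigma$, let
$$\sigma(x,D)f(x)\equiv(2\pi)^{-n}\int_{\R^n}e^{ix\xi}\sigma(x,\xi)\widehat f(\xi)\,d\xi.$$

\begin{theorem}\label{t4.2}
Let $k\in\N$ satisfy $n/2\le k<n$, and put $q\equiv n/(n-k)$. If $\sigma\in L^q(\R^n\times\R^n)$ and $\nabla_x^k\nabla_\xi^k\sigma\in L^1$, then
$$\|\sigma(x,D)\|_{S^q}\ls\|\nabla_x^k\nabla_\xi^k\sigma\|_{L^1}.$$
\end{theorem}

\begin{proof}
By Corollary \ref{c3.1}, we have $\sigma=\sum_mg_m\otimes h_m$, where $\sum_m\|g_m\|_{L^q}\|h_m\|_{L^q}$ is bounded by the right-hand side. Hence $\sigma(x,D)=\sum_mg_m(x)h_m(D)$ as a bilinear form on Schwartz functions. The Kato-Seiler-Simon inequality \cite[Theorem 4.1]{si} states that
$$\|g(x)h(D)\|_{S^q}\le(2\pi)^{-n/q}\|g\|_{L^q}\|h\|_{L^q}\qquad(2\le q<\infty).$$
Summing over $m$ proves Theorem \ref{t4.2}.
\end{proof}

The lower bound on $k$ is necessary. Let $\sigma(x,\xi)=g(x/\epsilon)g(\xi/\epsilon)$ with $0\ne g\in C_c^\infty(\R^n)$. As $\epsilon\to0$, the operator norm of $\sigma(x,D)$ is comparable to $\epsilon^n$, while the right-hand side is a constant times $\epsilon^{2(n-k)}$.

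Our last application uses the full range of $a$ in Theorem \ref{t2.1}. For $d=1$ and divergence free fields, it is the theorem of Rai\c t\u a, Spector and Stolyarov \cite{rss}.

\begin{theorem}\label{t4.3}
Let $n_r-1<\alpha_r<n_r$ for all $r$. Let $\mu$ be a positive Borel measure on $\R^{\vec n}$ such that, for all balls,
$$\mu\big(B(z_1,\rho_1)\times\cdots\times B(z_d,\rho_d)\big)\le\prod_{r=1}^d\rho_r^{\,n_r-\alpha_r}.$$
Then every bounded, compactly supported, separately constrained $F$ satisfies
$$\int|I_{\vec\alpha}F|\,d\mu\ls\|F\|_{L^1}.$$
\end{theorem}

\begin{proof}
For such a field, $|c_R(F)|\le C_F\prod_r\min\{|Q_r|,1\}$. By \eqref{3.1}, the series
$$\sum_\psi\sum_Rc_R(F)\,u_{Q_1}\otimes\cdots\otimes u_{Q_d}$$
converges absolutely and uniformly. By Lemma \ref{l3.1}, its sum is the continuous function $I_{\vec\alpha}F$. Therefore
$$\int|I_{\vec\alpha}F|\,d\mu\ls\sum_\psi\sum_R\theta_R|c_R(F)|,\qquad\theta_R\equiv\int w_{Q_1}\otimes\cdots\otimes w_{Q_d}\,d\mu.$$
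Splitting each factor into dyadic annuli and using the hypothesis on $\mu$, we find that $\theta_R\ls1$ for all $R$. In a single factor we also have
$$\sum_{Q\subset P,\ j_Q=j_P+i}w_Q\ls2^{i(n-\alpha)}w_P.$$
These two bounds give $\|\theta\|_{1,a}\ls1$ with $a\equiv\max_r(n_r-\alpha_r)<1$. An application of Theorem \ref{t2.1} proves Theorem \ref{t4.3}.
\end{proof}

\end{document}
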